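\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\de}{\mathrm{d}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
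\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lk}{L^{\boldsymbol\kappa}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Moving Frames: Differential-Difference Lagrangians\\ with Arbitrary Groups of Variational Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the invariant calculus of variations to differential-difference Lagrangians with $p$ continuous and $m$ discrete independent variables, for all $p$ and $m$. The moving frame need not be projectable, and the symmetries may change the Lagrangian by a divergence. For an invariant Lagrangian, Noether's conservation laws factor into invariants and the adjoint representation of the frame. For divergence symmetries, we give necessary and sufficient conditions for such a factorization to exist locally, both for the adjoint representation and for an arbitrary finite-dimensional one. A local factorization of the second kind exists for all Lagrangians and all groups if and only if $p+m\in\{1,2,4\}$. For simply connected groups, the same statement on the whole domain of the frame holds if and only if $p+m\le 2$.
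\end{abstract}

\section{Introduction}

A moving frame in the sense of Fels and Olver \cite{FO} splits a problem with Lie symmetries into an invariant part and a part along the group orbits. For invariant differential Lagrangians, Kogan and Olver \cite{KO} used this splitting to obtain the Euler--Lagrange equations in terms of invariants. Gon\c{c}alves and Mansfield \cite{GM} showed that Noether's conservation laws are built from invariants and the adjoint representation of the frame.

Discrete moving frames \cite{MMW} led to the same results for ordinary difference equations \cite{MRHP}. White and Hydon \cite{WH} proved them for partial difference equations and for differential-difference equations. Their differential-difference results \cite[Propositions 7.1, 7.2 and Corollary 7.3]{WH} rest on three hypotheses. There is only one continuous independent variable. The frame is projectable, which already excludes groups that both translate and scale this variable. Finally, the Lagrangian is invariant, although Noether's theorem needs only invariance up to a divergence.

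Divergence symmetries are known to bring in Lie algebra cohomology. In mechanics, it obstructs equivariance of the momentum map \cite{Sou}. For differential equations, it classifies Wess--Zumino terms \cite{DW} and gives the local cohomology of the invariant Euler--Lagrange complex \cite{AP,TV}. It also obstructs homotopy moment maps \cite{CFRZ}. Closest to our question on conservation laws is the work of Bernardes, Mikhailov and Viana \cite{BMV}, who found an obstruction in $H^2(\g,\g^*)$ to the covariance of currents in sigma-models. For ordinary differential and difference equations, one can sidestep divergence symmetries by adding a dependent variable \cite{BJV}; we keep the given variables.

The present paper removes all three hypotheses. Let $N=p+m$ be the total number of independent variables. The first two hypotheses can be dropped without losing any conclusion. Without the third, the Euler--Lagrange equations gain one explicit term, and the adjoint form of Noether's laws is false for every $N$. One may then ask whether a larger finite-dimensional representation of the frame will serve. We find exactly when it does, locally (Theorem \ref{criteria}). It does so for every Lagrangian and every group if and only if $N$ is $1$, $2$ or $4$ (Theorem \ref{124}). To our knowledge, this is new even for differential equations.

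Section \ref{setting} fixes the setting, and Section \ref{calculus} develops the invariant calculus for an arbitrary frame. Section \ref{invariant} deals with invariant Lagrangians. For divergence symmetries, the Euler--Lagrange equations are found in Section \ref{divergence} and the conservation laws in Section \ref{laws}. These two sections are local, whereas Section \ref{global} concerns the whole domain of the frame. A running example treats a Lagrangian from \cite{WH} with a symmetry group that has no projectable frame.

\section{The basic constructions}\label{setting}

\subsection{Prolongation space and frames}

Let $x$ and $u$ range over open subsets of $\bbr^p$ and $\bbr^q$, let $\n\in\bbz^m$, and suppose that $N=p+m\ge1$. The total derivatives $D_i$ and the unit shifts $\s_a$ all commute. Write $u^\alpha_{J;K}=\s_KD_Ju^\alpha$, where $K\in\bbz^m$, $J=(j_1,\dots,j_k)$ and $D_J=D_{j_1}\cdots D_{j_k}$. The prolongation space $\mathcal P_l$ has coordinates $z=(x,\n,(u^\alpha_{J;K}))$ with $|J|,|K|\le l$. Repeated indices are summed.

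A connected $R$-dimensional Lie group $G$ acts by
\[
g\cdot(x,\n,u)=\bigl(\widetilde x(x),\n,\widetilde u(x,\n,u)\bigr).
\]
For $m\ge1$, the prolongation structure forces point transformation groups to have this form \cite{PH}. The prolonged generators $\bv=\xi^i(x)\p_{x^i}+\eta^\alpha\p_{u^\alpha}$ form a Lie algebra $\g$ with basis $\bv_1,\dots,\bv_R$. The characteristic of $\bv$ is $Q^\alpha=\eta^\alpha-\xi^iD_iu^\alpha$.

Throughout, $\rho\colon\cU\to G$ is an arbitrary right moving frame. Thus $\cU$ is an invariant open subset of some $\mathcal P_l$, and $\rho(g\cdot z)=\rho(z)g^{-1}$. Let $\cA$ be the algebra of smooth functions that are defined on the intersection of finitely many shifts of $\cU$, in some prolongation space. Two functions are identified if they agree on such an intersection. Explicit dependence on $\n$ is allowed. Invariantization is given by $\iota(F)(z)=F(\rho(z)\cdot z)$, and it fixes every invariant.

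\subsection{Forms and variations}

Let $\Omega^k$ be the space of $k$-forms over $\cA$ in the anticommuting symbols $\de x^1,\dots,\de x^p,\Delta^1,\dots,\Delta^m$, and let $\vol$ be the product of all these symbols. The differential is
\[
\de=\de x^i\wedge D_i+\Delta^a\wedge(\s_a-\id),
\]
where the operators act on the coefficients. A Lagrangian is an $N$-form $\lambda=L\,\vol$, a current is an $(N-1)$-form, and the divergences are the exact $N$-forms. Generators act by the Lie derivative, with $\bv(\de x^i)=\de\xi^i$ and $\bv(\Delta^a)=0$. This action commutes with $\de$.

To form variations, let $u$ depend on an invariant parameter $t$, and denote $\de/\de t$ by a prime. A \emph{linear form} $\theta$ is a form whose coefficients are $\cA$-linear combinations of the variables $(u^\alpha_{J;K})'$. Let $\theta\at{\bv}$ be the result of replacing these variables by $\s_KD_JQ^\alpha$, and let $\xi_\bv\hook$ denote contraction with $\xi^i\p_{x^i}$. The prolongation formula gives, for $\omega\in\Omega^k$,
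\begin{equation}\label{cartan}
\bv\omega=\omega'\at{\bv}+\de(\xi_\bv\hook\omega)+\xi_\bv\hook\de\omega .
\end{equation}
The variables $(u^\alpha_{J;K})'$ transform as the contact forms do, and $\at{\bw}$ corresponds to contraction of the contact forms with $\bw$. Therefore
\begin{equation}\label{subst}
\bv(\theta\at{\bw})=(\bv\theta)\at{\bw}+\theta\at{[\bv,\bw]},\qquad
\bv(\xi_\bw\hook\omega)=\xi_\bw\hook\bv\omega+\xi_{[\bv,\bw]}\hook\omega .
\end{equation}
The next lemma is standard for the differential and difference bicomplexes \cite{And,PH2}.

\begin{Lemma}\label{koszul}
A closed linear form of degree $k<N$ is the differential of a linear form (and is zero if $k=0$). Consequently, $\g$ acts trivially on $H^k(\Omega,\de)$ for $k<N$.
\end{Lemma}

\begin{proof}
The function $\s_KD_J(F_\alpha(u^\alpha)')$ equals $(\s_KF_\alpha)(u^\alpha_{J;K})'$ plus terms with the same $K$ and smaller $|J|$. So the linear functions form a free module over $\bbr[D_1,\dots,D_p,\s_1^{\pm1},\dots,\s_m^{\pm1}]$, generated by the vector space of all $F_\alpha(u^\alpha)'$. On this module, $\de$ is the Koszul differential of the regular sequence $D_1,\dots,D_p,\s_1-\id,\dots,\s_m-\id$. It is therefore exact below the top degree. If $\de\omega=0$, then $\omega'$ is closed, and so $\bv\omega$ is exact by \eqref{cartan}.
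\end{proof}

\subsection{Noether currents and equivariance}

We call $G$ a group of \emph{variational symmetries} of $\lambda$ if $\bv\lambda$ is exact for every $\bv\in\g$. This includes divergence symmetries. Integration and summation by parts give
\[
\lambda'=\mathsf E+\de\theta,\qquad \mathsf E=\E_{u^\alpha}(L)\,(u^\alpha)'\,\vol,
\]
where $\E_{u^\alpha}$ is the Euler--Lagrange operator. A form $F_\alpha(u^\alpha)'\vol$ is exact only if it is zero, as one sees by applying the Euler--Lagrange operator with respect to $(u^\alpha)'$. The form $\bv\mathsf E=(\bv\lambda)'-\de(\bv\theta)$ is of this type and is exact, so $\mathsf E$ is invariant. By \eqref{cartan} and \eqref{subst}, the forms
\[
\cC_\bv:=-\mathsf E\at{\bv}=-Q^\alpha\E_{u^\alpha}(L)\,\vol
\]
are exact and satisfy $\bv\cC_\bw=\cC_{[\bv,\bw]}$. A \emph{Noether current} for $\bv$ is any $A_\bv$ with $\de A_\bv=\cC_\bv$. We write $A_r$ for $A_{\bv_r}$.

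A finite-dimensional $\g$-module $W$ gives a representation $\pi$ of the universal cover $\widetilde G$, with $\pi(\exp\varepsilon\bv)=e^{-\varepsilon\bv_W}$. For $W=\g$, this is the adjoint representation $\Ad(g)=(a^s_r(g))$ used in \cite{WH}. The matrix $\pi(\rho)$ makes sense if $\pi$ descends to $G$, or if $\rho$ has been lifted to $\widetilde G$. Locally, such a lift always exists.

\begin{Definition}\label{defeq}
Noether currents $A_1,\dots,A_R$ are \emph{equivariant} if there are invariant currents $V_l$ and a finite-dimensional matrix representation $\pi$ such that
\[
A_r=V_l\,\pi^l_r(\rho),\qquad r=1,\dots,R.
\]
They are \emph{$\Ad$-equivariant} if one can take $\pi=\Ad$. A form is \emph{finite} if it lies in a finite-dimensional space of forms that is stable under $\g$.
\end{Definition}

\begin{Lemma}\label{factor}
A linear map $A\colon W\to\Omega^k$, written as a row vector, commutes with $\g$ if and only if $A=V\pi(\rho)$ with $V$ invariant. If $\rho$ lifts to $\widetilde G$, Noether currents are equivariant if and only if they are finite.
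\end{Lemma}

\begin{proof}
The frame property gives $\bv(\pi(\rho))=\pi(\rho)\bv_W$. Hence $A\pi(\rho)^{-1}$ is invariant exactly when $\bv A=A\bv_W$ for all $\bv$. In particular, equivariant currents are finite. Conversely, let $F$ be a finite-dimensional stable space that contains every $A_r$. Apply the first assertion to
\[
W=\{(\bv,\omega)\in\g\oplus F:\ \de\omega=\cC_\bv\},\qquad A(\bv,\omega)=\omega,
\]
using a basis of $W$ that begins with the vectors $(\bv_r,A_r)$.
\end{proof}

\section{The invariant calculus for an arbitrary frame}\label{calculus}

Let $\mathsf J=(\p\widetilde x^i/\p x^j)|_{g=\rho}$ and $\cJ=\det\mathsf J$. The one-forms $\varpi^i=\mathsf J^i_j\,\de x^j$ and the dual derivatives $\cD_i=(\mathsf J^{-1})^j_iD_j$ are invariant. Put $\varpi^{p+a}=\Delta^a$ and $\varpi=\cJ\,\vol$, and define currents $\varpi_{(k)}$ by $\varpi^l\wedge\varpi_{(k)}=\delta^l_k\varpi$. In general, the $\cD_i$ commute neither with one another, nor with the shifts, nor with $\de/\de t$. So the order of the list $J$ matters in $\cD_J=\cD_{j_1}\cdots\cD_{j_k}$. An \emph{invariant operator} is a polynomial in the $\cD_i$ and $\s_a^{\pm1}$ with invariant coefficients.

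Let $\mu^r_i$ and $\nu^r$ be the components of $(\cD_i\rho)\rho^{-1}$ and $\rho'\rho^{-1}$ in the basis $\bv_r$. These are invariants, and so are $\sigma^\alpha=\iota((u^\alpha)')$ and $w_K=\cJ^{-1}\s_K\cJ$. Indeed, by the chain rule, $w_K$ is the Jacobian determinant at $\iota(x)$ of the invariant group element $(\s_K\rho)\rho^{-1}$. The adjoint of an operator $\cH$ relative to $\varpi$ is $\cH^*=\cJ^{-1}\cH^\dagger\cJ$, where $\dagger$ is the usual formal adjoint.

The recurrence formulae of \cite{FO,KO} carry over as follows. The new feature is the weight in the adjoint of a shift.

\begin{Proposition}\label{rec}
For every function $F$,
\begin{gather}
\cD_i\iota(F)=\iota(D_iF)+\mu^r_i\,\iota(\bv_rF),\qquad \iota(F)'=\iota(F')+\nu^r\iota(\bv_rF),\label{rec1}\\
(\cD_jF)'=\cD_jF'-T^i_j\cD_iF,\qquad \varpi'=T^i_i\varpi,\qquad\text{where } T^i_j=\nu^r\iota(\p_j\xi^i_r).\label{rec2}
\end{gather}
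Moreover, with $Z_i=\mu^r_i\iota(\p_k\xi^k_r)-\mu^r_k\iota(\p_i\xi^k_r)$,
\begin{gather}
\de\bigl(A^k\varpi_{(k)}\bigr)=\bigl\{(\cD_i+Z_i)A^i+(w_{\mathbf 1_a}\s_a-\id)A^{p+a}\bigr\}\varpi,\label{div}\\
\cD_i^*=-\cD_i-Z_i,\qquad \s_K^*=w_{-K}\s_{-K}.\label{adj}
\end{gather}
In particular, the adjoint of an invariant operator is an invariant operator.
\end{Proposition}

\begin{proof}
Differentiate $F(g\cdot z)|_{g=\rho}$. The derivative with $g$ fixed gives the first term of each formula in \eqref{rec1}, and the derivative through $\rho$ gives the second. The same calculation for $\de\widetilde x^i|_{g=\rho}$ gives
\[
(\varpi^i)'=T^i_j\varpi^j,\qquad \de_x\varpi^k=\mu^r_j\,\iota(\p_l\xi^k_r)\,\varpi^j\wedge\varpi^l,
\]
where $\de_x=\de x^i\wedge D_i$. Varying $\de_xF=(\cD_iF)\varpi^i$ and $\varpi$ now yields \eqref{rec2}. The divergence of $\cD_i$ relative to $\varpi$ is
\[
\cJ^{-1}D_j\bigl(\cJ(\mathsf J^{-1})^j_i\bigr)=\de_x\varpi^k(\cD_i,\cD_k)=Z_i .
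\]
This gives the differential parts of \eqref{div} and \eqref{adj}. The difference parts follow from $\s_K(\cJ F)=\cJ w_K\s_KF$.
\end{proof}

As usual, applying \eqref{rec1} to the normalization equations gives linear equations for $\mu^r_i$ and $\nu^r$.

Invariants $\kappa^\beta$ are \emph{generating} if every invariant is a function of $\n$ and finitely many of the invariants $\kappa^\beta_{J;K}=\s_K\cD_J\kappa^\beta$. A finite generating set always exists: take $\iota(x)$, $\iota(u)$, the $\mu^r_i$, and the components of each $(\s_a\rho)\rho^{-1}$ in a Euclidean embedding of $G$. To see this, note that \eqref{rec1} produces each $\iota(u^\alpha_{J;0})$ by induction on $|J|$. If $z_K$ denotes the jet at $\n+K$, then
\[
\rho\cdot z_K=\bigl(\rho\,(\s_K\rho)^{-1}\bigr)\cdot\s_K(\rho\cdot z_0),
\]
and the first factor is a product of shifts of the $(\s_a\rho)\rho^{-1}$ and their inverses. So all $\iota(u^\alpha_{J;K})$ are obtained.

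\begin{Lemma}[invariant integration by parts]\label{parts}
Every invariant linear function equals $\cH_\alpha\sigma^\alpha$ for some invariant operators $\cH_\alpha$. There is an $\bbr$-linear map $h$ from linear $N$-forms to linear currents that commutes with $\g$ and satisfies
\[
\theta=F_\alpha\sigma^\alpha\varpi+\de(h\theta).
\]
The $F_\alpha$ are uniquely determined by $\theta$ modulo exact linear forms. If $\theta=(\cH_\alpha\sigma^\alpha)\varpi$, then $F_\alpha=\cH_\alpha^*(1)$.
\end{Lemma}

\begin{proof}
For nondecreasing lists $J$, the invariants $\s_K\cD_J\sigma^\alpha$ are related to the $(u^\alpha_{J;K})'$ by an invertible block triangular transformation. So they form a basis of the linear functions over $\cA$, which proves the first claim. To define $h$ on $F(\s_K\cD_J\sigma^\alpha)\varpi$, remove the operators one at a time, in a fixed order, using
\begin{align*}
F(\cD_iH)\varpi&=(\cD_i^*F)H\varpi+\de\bigl(FH\varpi_{(i)}\bigr),\\
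F(\s_aH)\varpi&=(\s_a^*F)H\varpi+\de\bigl((\s_a^*F)H\varpi_{(p+a)}\bigr),\\
F(\s_a^{-1}H)\varpi&=\bigl((\s_a^{-1})^*F\bigr)H\varpi-\de\bigl(F(\s_a^{-1}H)\varpi_{(p+a)}\bigr)
\end{align*}
(no sum over $a$). These identities follow from \eqref{div} and \eqref{adj}. Only invariant operators act on $F$, and all other factors are invariant, so $h$ commutes with $\g$. Uniqueness holds because $F_\alpha\sigma^\alpha\varpi$ is exact only if it is zero. The last claim then follows from the definition of the adjoint.
\end{proof}

\begin{Example}\label{ex}
Let $p=m=q=1$ and $\delta=u_{0;1}-u_{0;0}>0$, where the first subscript counts derivatives. The Lagrangian $\lambda=\delta^{-1}(u_{1;0})^2\,\vol$ is invariant under
\[
(\widetilde x,\widetilde u)=(bx+a_1,\ bu+a_2),\qquad b>0.
\]
This group has no projectable frame, by \cite[Lemma 6.5]{WH}; the subgroup $a_1=0$ is treated in \cite[Example 8.1]{WH}. The normalization $\iota(x)=\iota(u)=0$, $\iota(u_{0;1})=1$ gives $\cJ=1/\delta$ and $\cD=\delta D$. In terms of the invariants $\kappa=u_{1;0}$ and $\tau=w_{-1}=\delta/\s^{-1}\delta$, and of $\sigma=u'/\delta$,
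\[
\kappa'=(\cD+\kappa_{0;1}-\kappa)\sigma,\qquad T=\sigma-\s(\tau\sigma),\qquad \cD^*=-\cD,\qquad \s^*=\tau\s^{-1}.
\]
\end{Example}

\section{Invariant Lagrangians}\label{invariant}

An invariant Lagrangian can be written as $\lambda=\Lk\varpi$, where $\Lk$ is a function of $\n$ and the $\kappa^\beta_{J;K}$. By Lemma \ref{parts}, there are invariant operators such that
\[
(\kappa^\beta)'=\cH^\beta_\alpha\sigma^\alpha,\qquad T^i_j=\mathcal B^i_{j\alpha}\sigma^\alpha,\qquad h\lambda'=\bigl(\mathcal M^k_\alpha\sigma^\alpha\bigr)\varpi_{(k)} .
\]
The following are the differential-difference versions of the Eulerian and Hamiltonian of \cite{KO}:
\[
\mathcal E_\beta=\sum_{J,K}(\s_K\cD_J)^*\frac{\p\Lk}{\p\kappa^\beta_{J;K}},\qquad
\mathcal T^j_i=-\Lk\delta^j_i+\sum_{I,J,K}\kappa^\beta_{iJ;0}\,(\s_K\cD_I)^*\frac{\p\Lk}{\p\kappa^\beta_{IjJ;K}} .
\]
Here juxtaposition denotes concatenation of lists, and $I$ and $J$ may be empty.

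\begin{Theorem}\label{inv}
Let $\lambda=\Lk\varpi$ be invariant. For all $p$ and $m$, and for every moving frame, the following hold on the whole domain.
\begin{enumerate}
\item[\rm(i)] The invariantized Euler--Lagrange expressions are
\begin{equation}\label{EL}
\iota(\E_{u^\alpha}(L))=\bigl(\cH^\beta_\alpha\bigr)^*\mathcal E_\beta-\bigl(\mathcal B^i_{j\alpha}\bigr)^*\mathcal T^j_i .
\end{equation}
\item[\rm(ii)] There are $\Ad$-equivariant Noether currents $A_r=A^k_r\varpi_{(k)}$, namely
\begin{equation}\label{noe}
A^k_r=\mathcal M^k_\alpha\bigl\{\iota(Q^\alpha_s)a^s_r(\rho)\bigr\}+\Lk\iota(\xi^k_s)a^s_r(\rho),
\end{equation}
where $\xi^k_s=0$ for $k>p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Shifts commute with $\de/\de t$. So repeated use of \eqref{rec2} gives
\[
(\kappa^\beta_{M;K})'=\s_K\cD_M(\kappa^\beta)'-\sum_{M=IjJ}\s_K\cD_I\bigl(T^i_j\kappa^\beta_{iJ;0}\bigr).
\]
Substitute this into $\lambda'=\{(\Lk)'+\Lk T^i_i\}\varpi$ and take adjoints twice. Modulo exact forms,
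\[
\lambda'\equiv\bigl\{\mathcal E_\beta(\kappa^\beta)'-\mathcal T^j_iT^i_j\bigr\}\varpi
\equiv\bigl\{(\cH^\beta_\alpha)^*\mathcal E_\beta-(\mathcal B^i_{j\alpha})^*\mathcal T^j_i\bigr\}\sigma^\alpha\varpi .
\]
The last form equals $\mathsf E$, by the uniqueness in Lemma \ref{parts}. Where $\rho=e$, one has $\sigma^\alpha\varpi=(u^\alpha)'\vol$. So the invariant in braces agrees there with $\E_{u^\alpha}(L)$, which proves (i).

By \eqref{cartan}, $\lambda'\at{\bv}+\de(\xi_\bv\hook\lambda)=0$. As $\lambda'=\mathsf E+\de(h\lambda')$, a Noether current is
\[
A_\bv=(h\lambda')\at{\bv}+\xi_\bv\hook\lambda .
\]
The forms $h\lambda'$ and $\lambda$ are invariant, so $\bv A_\bw=A_{[\bv,\bw]}$ by \eqref{subst}. Lemma \ref{factor} gives $\Ad$-equivariance. The same lemma applies to $\sigma^\alpha\at{\bv_r}$ and $\xi_{\bv_r}\hook\varpi^i$, which equal $Q^\alpha_r$ and $\xi^i_r$ where $\rho=e$. They are therefore $\iota(Q^\alpha_s)a^s_r(\rho)$ and $\iota(\xi^i_s)a^s_r(\rho)$, and \eqref{noe} follows.
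\end{proof}

In the setting of \cite{WH}, $p\le1$ and $\cJ$ depends only on $x$. Then $T=0$, $Z=0$ and $w_K=1$, so only the first term of \eqref{EL} survives.

\begin{Example}[Example \ref{ex} cont.]
Here $\Lk=\kappa^2$, $\mathcal E=2\kappa$, $\mathcal T=-\kappa^2$ and $\mathcal B^*=\id-\tau^2\s^{-1}$. Hence
\[
\iota(\E_u(L))=-2\kappa_{1;0}+2\kappa\kappa_{0;1}-\kappa^2-\tau^2\kappa_{0;-1}^2 .
\]
The boundary term is $h\lambda'=2\kappa\sigma\varpi_{(1)}-\tau^2\kappa_{0;-1}^2\sigma\varpi_{(2)}$. For the generators $\p_x$, $\p_u$ and $x\p_x+u\p_u$, the conservation laws are $\cD A^1_r+(w_1\s-\id)A^2_r=0$, where
\[
\bigl(A^k_r\bigr)=\begin{pmatrix}-\kappa^2&2\kappa&0\\ \kappa\tau^2\kappa_{0;-1}^2&-\tau^2\kappa_{0;-1}^2&0\end{pmatrix}\Ad(\rho),\qquad
\Ad(\rho)=\begin{pmatrix}1/\delta&0&x/\delta\\0&1/\delta&u/\delta\\0&0&1\end{pmatrix}.
\]
\end{Example}

\section{The Euler--Lagrange equations for divergence symmetries}\label{divergence}

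\subsection{Localization}

Fix a point $x_0$ and a function $f(x,\n)$ whose prolongation $z_\n$ at $(x_0,\n)$ lies in $\cU$ for every $\n$. It need not be a solution. In this section and the next, we work \emph{near $f$}. This means that an element of $\cA$ is now a family of germs, one at each $z_\n$, on a space $\mathcal P_l$ with $l$ independent of $\n$. All of the above calculations apply to such families. Only a local action of $G$ is needed here, and we lift $\rho$ to $\widetilde G$ near each $z_\n$.

Let $\cO^k$ be the space of germs of $k$-forms on $G$ at the identity $e$. Each $\bv\in\g$ acts on $\cO^k$ by the Lie derivative along the generator of left translations, which is also denoted by $\bv$. The invariant elements are thus the left-invariant forms. More generally, evaluation at $e$ identifies $\Hom_\g(W,\cO^\bullet)$, up to the sign of the differential, with the complex that defines the Lie algebra cohomology $H^\bullet(\g,W^*)$ \cite{CE}.

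\begin{Lemma}\label{local}
Near $f$, the following hold.
\begin{enumerate}
\item[\rm(i)] Closed $0$-forms are constant, and closed $k$-forms are exact for $0<k<N$.
\item[\rm(ii)] If $W$ is finite-dimensional and $j\ge1$, then $H^j(\g,\Omega^k\otimes W^*)=H^j(\g,\cO^k\otimes W^*)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\omega$ be closed, of degree $k<N$. By Lemma \ref{koszul}, $\omega'=\de\theta$, where $\theta=0$ if $k=0$. Replace $u$ by $f+t(u-f)$ and $u'$ by $u-f$. This substitution commutes with $\de$, so integration over $0\le t\le1$ shows that $\omega-\omega|_{u=f}$ is exact. It remains to treat forms that depend only on $(x,\n)$. Summation from $n^a=0$ is a right inverse of $\s_a-\id$ that commutes with the derivatives and the other shifts. Using it for each $a$ in turn reduces the problem to forms in $x$ alone, where the Poincar\'e lemma applies.

(ii) The products of the $\varpi^l$ with the rows of $\pi(\rho)$ give an invariant basis of $\Omega^k\otimes W^*$ over $\cA$. So it suffices to treat $\cA$. The map $z\mapsto(\rho(z)^{-1},\rho(z)\cdot z)$ identifies a neighbourhood of $z_\n$ with an open subset of $G\times\mathcal K$, where $\mathcal K=\{\rho=e\}$ and $G$ acts by left translation. The cochain complex of $\g$ is then the de Rham complex along $G$, with parameters in $\mathcal K$. The Poincar\'e lemma applies at each $z_\n$, without increasing $l$. The argument for $\cO^k$ is the same, with $\mathcal K$ a point.
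\end{proof}

\subsection{Interpolation of the frame}

If $m=0$, forms on $G$ can be pulled back by the frame. On a lattice, we first interpolate the frame and then integrate over cells, much as group cocycles are obtained by integrating over geodesic simplices \cite{Dup}.

Let $\Gamma_0=\rho^{-1}\rho(z_\n)$. Then $\Gamma_0(g\cdot z)=g\Gamma_0(z)$, and $\Gamma_0(z_\n)=e$ for every $\n$. For $s\in[0,1]^m$, define
\[
\Gamma_a=\Gamma_{a-1}\exp\bigl(s^a\log(\Gamma_{a-1}^{-1}\,\s_a\Gamma_{a-1})\bigr),\qquad a=1,\dots,m\quad\text{(no sum)},
\]
and put $\Gamma=\Gamma_m$. By induction on $a$, this map equals $e$ at each $z_\n$ and satisfies
\begin{equation}\label{faces}
\Gamma(g\cdot z,s)=g\,\Gamma(z,s),\qquad \Gamma|_{s^a=1}=\s_a\Gamma|_{s^a=0}.
\end{equation}
Given $\beta\in\cO^k$, pull it back using the differential $D_i\Gamma\,\de x^i+\p_{s^a}\Gamma\,\de s^a$, and write
$\Gamma^*\beta=\sum\beta_{IB}\,\de x^I\wedge\de s^B$, where $I$ and $B$ are increasing lists. Define
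\[
\Phi\beta=\sum_{I,B}\biggl(\int_{[0,1]^B}\beta_{IB}\Big|_{s^a=0,\ a\notin B}\,\de s^B\biggr)\de x^I\wedge\Delta^B\ \in\Omega^k .
\]
If $t$ is included among the continuous independent variables, the same formula gives a form $\Phi\beta+\de t\wedge\Psi\beta$. This defines a linear $(k-1)$-form $\Psi\beta$.

\begin{Lemma}\label{interp}
The maps $\Phi$ and $\Psi$ commute with $\g$, and
\[
\Phi1=1,\qquad \de\Phi\beta=\Phi\de\beta,\qquad (\Phi\beta)'=\Psi\de\beta+\de\Psi\beta .
\]
If $\beta$ has degree $N+1$, then $(\Psi\beta)\at{\bv}=\Phi(\bv\hook\beta)$.
\end{Lemma}

\begin{proof}
The first claim follows from the first identity in \eqref{faces}, as $G$ fixes $s$ and $t$. The pullback $\Gamma^*$ intertwines $\de$ with $\de x^i\wedge D_i+\de s^a\wedge\p_{s^a}$. If $a\notin B$, then $\beta_{IB}$ involves no $s^a$-derivative of $\Gamma$, so \eqref{faces} gives
\[
\int_0^1\p_{s^a}\beta_{IB}\,\de s^a=(\s_a-\id)\,\beta_{IB}|_{s^a=0}.
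\]
Hence $\Phi$ commutes with $\de$. The formula for $(\Phi\beta)'$ is the coefficient of $\de t$ in the same identity with $t$ included.

The form $\Psi\beta$ is obtained by integrating $\Gamma^*(\Gamma'\hook\beta)$ over the cells. By \eqref{cartan} and \eqref{faces}, $\Gamma'\at{\bv}=\bv|_\Gamma-\xi^iD_i\Gamma$. The second term contributes $-\xi_\bv\hook\Gamma^*\beta$. This vanishes when $\beta$ has degree $N+1$, because there are only $N$ variables $(x,s)$.
\end{proof}

Put $B^0=\bbr$ and $B^k=\de\Omega^{k-1}$ for $1\le k\le N$. Let $B^{N+1}=\Omega^N/B^N$ be the space of Lagrangians modulo divergences, and denote the quotient map by $\de$ as well. Similarly, put $B_G^0=\bbr$ and $B^k_G=\de\cO^{k-1}$. Then $\Phi$ maps $B^k_G$ to $B^k$. For $k=N+1$, this means that $\de b$ is sent to the class of $\Phi b$, which is well defined because closed germs of degree $N$ are exact.

\begin{Proposition}\label{compare}
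For $1\le k\le N+1$ and every finite-dimensional $\g$-module $W$, the map $\Phi$ induces an isomorphism
\[
H^k(\g,W^*)=\frac{\Hom_\g(W,B_G^k)}{\de\Hom_\g(W,\cO^{k-1})}\longrightarrow\frac{\Hom_\g(W,B^k)}{\de\Hom_\g(W,\Omega^{k-1})},
\]
which is independent of the frame.
\end{Proposition}

\begin{proof}
By Lemma \ref{local}(i), the sequences $0\to B^j\to\Omega^j\to B^{j+1}\to0$ are exact for $0\le j\le N$. Tensor them with $W^*$ and take the long exact sequences in Lie algebra cohomology. By Lemma \ref{local}(ii), the connecting maps are isomorphisms
\[
\frac{\Hom_\g(W,B^k)}{\de\Hom_\g(W,\Omega^{k-1})}\cong H^1(\g,B^{k-1}\otimes W^*)\cong\dots\cong H^k(\g,B^0\otimes W^*).
\]
Call the composite $\chi$. The complex $\cO^\bullet$ gives an isomorphism $\chi_G$ in the same way. By Lemma \ref{interp}, $\Phi$ is a morphism between the short exact sequences and is the identity on $B^0$. Connecting maps are natural, so $\Phi$ induces $\chi^{-1}\chi_G$. Neither factor involves the frame.
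\end{proof}

\subsection{The invariant formulation}

The next result is a lattice counterpart of the description of Wess--Zumino terms in \cite{AP,DW,TV}.

\begin{Theorem}\label{normal}
Let $G$ be a group of variational symmetries of $\lambda$. Near $f$,
\begin{equation}\label{nf}
\lambda=\Lk\varpi+\Phi b+\de\omega,
\end{equation}
where $\Lk$ is invariant and $c=\de b$ is a left-invariant $(N+1)$-form on $G$. The class $[c]\in H^{N+1}(\g)$ depends on neither the decomposition nor the frame. It is zero if and only if $\lambda$ differs from an invariant Lagrangian by a divergence, and every class occurs.

Write $\Psi c=(\mathcal W_\alpha\sigma^\alpha)\varpi$, with invariant operators $\mathcal W_\alpha$. Then
\begin{equation}\label{ELdiv}
\iota(\E_{u^\alpha}(L))=\bigl(\cH^\beta_\alpha\bigr)^*\mathcal E_\beta-\bigl(\mathcal B^i_{j\alpha}\bigr)^*\mathcal T^j_i+\mathcal W_\alpha^*(1).
\end{equation}
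\end{Theorem}

\begin{proof}
The hypothesis says precisely that the class of $\lambda$ in $B^{N+1}$ is invariant. So the first paragraph is Proposition \ref{compare} with $k=N+1$ and $W=\bbr$. By Lemmas \ref{interp} and \ref{parts}, the form $\Psi c$ is invariant, and
\begin{equation}\label{varWZ}
(\Phi b)'=\Psi c+\de\Psi b,\qquad \Psi c=\mathcal W^*_\alpha(1)\,\sigma^\alpha\varpi+\de(h\Psi c).
\end{equation}
Adding the contribution of $\Lk\varpi$, which was found in Theorem \ref{inv}, gives \eqref{ELdiv}.
\end{proof}

\section{Conservation laws for divergence symmetries}\label{laws}

Let $\fs$ be a Levi subalgebra of $\g$, let $G_\fs\subset\widetilde G$ be the corresponding subgroup, and let $\mathfrak z$ be the centralizer of $\fs$ in $\g$. Let $\cR$ be the algebra of matrix coefficients of the finite-dimensional representations of $\widetilde G$, and let $\cR^\bullet\subset\cO^\bullet$ be the complex of finite forms. The argument of Lemma \ref{factor}, with the frame $g\mapsto g^{-1}$, shows that $\cR^\bullet$ is spanned over $\cR$ by the left-invariant forms. Since $\Ad$ has entries in $\cR$, it is also spanned by the right-invariant forms. Thus $H^k(\cR^\bullet)=H^k(\g,\cR)$.

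The following lemma is a version of Hochschild's criterion \cite{Hoch} for a cohomology class to vanish in a larger finite-dimensional module; the solvable case is due to Koszul. We include a proof.

\begin{Lemma}\label{hoch}
Restriction to $G_\fs$, followed by projection onto the $\fs$-invariant part, induces isomorphisms $H^k(\cR^\bullet)\cong H^k(\fs)$.
\end{Lemma}

\begin{proof}
Let $\mathfrak r$ be the radical of $\g$. The ideal $\mathfrak n=[\g,\mathfrak r]$ acts nilpotently in every finite-dimensional representation, and $\g/\mathfrak n$ is the direct sum of $\fs$ and the abelian algebra $\mathfrak r/\mathfrak n$. Choose $\bw_1,\dots,\bw_l\in\mathfrak r$ that give a basis of $\mathfrak r/\mathfrak n$. Then
\[
(y,g_0,t_1,\dots,t_l)\longmapsto g=\exp(y)\,g_0\exp(t_1\bw_1)\cdots\exp(t_l\bw_l)
\]
is a diffeomorphism $\mathfrak n\times G_\fs\times\bbr^l\to\widetilde G$, and the maps $g\mapsto g_0$ and $g\mapsto t_j$ are homomorphisms.

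Apply a representation to this product. It follows that $\cR$ lies in the tensor product of the polynomials in $y$, the matrix coefficients of $G_\fs$, and the (real-valued) exponential polynomials in each $t_j$. The last two kinds of function belong to $\cR$, because $g_0$ and $t_j$ are homomorphisms. So do the coordinates of $y$. Indeed, by Ado's theorem there is a representation $\pi$ that is faithful on $\g$. The entries of
\[
\pi(\exp y)=\pi(g)\,\pi(\exp(-t_l\bw_l))\cdots\pi(\exp(-t_1\bw_1))\,\pi(g_0)^{-1}
\]
lie in $\cR$, and the logarithm of this unipotent matrix is a polynomial in them. Hence $\cR$ equals the tensor product.

The entries of $\pi^{-1}\de\pi$ span the left-invariant one-forms, so $\cR^\bullet$ is generated by $\cR$ and $\de\cR$. It is therefore the tensor product of the corresponding complexes on the factors. The complexes of polynomial forms and of exponential polynomial forms each have cohomology $\bbr$, in degree zero. By the K\"unneth formula, restriction to the finite forms on $G_\fs$ is an isomorphism in cohomology. These forms make up a completely reducible $\fs$-module, and $\fs$ acts trivially on their cohomology by Cartan's formula. So only the invariant forms contribute, and these give $H^k(\fs)$.
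\end{proof}

\begin{Theorem}\label{criteria}
Let $G$ be a group of variational symmetries of $\lambda$, and let $c$ be as in Theorem \ref{normal}. Near $f$, the following hold.
\begin{enumerate}
\item[\rm(i)] There are $\Ad$-equivariant Noether currents if and only if the cocycle
\[
\widehat c(\bw_1,\dots,\bw_N)=c(\,\cdot\,,\bw_1,\dots,\bw_N)
\]
represents zero in $H^N(\g,\g^*)$.
\item[\rm(ii)] There are equivariant Noether currents if and only if $(\bw\hook c)|_\fs$ represents zero in $H^N(\fs)$ for every $\bw\in\mathfrak z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $A^\circ_\bv$ be the current \eqref{noe} for $\Lk\varpi$. By \eqref{nf}, \eqref{varWZ} and Lemma \ref{interp},
\begin{equation}\label{split}
\cC_\bv=\de\bigl\{A^\circ_\bv+(h\Psi c)\at{\bv}\bigr\}-\Phi(\bv\hook c).
\end{equation}
The current in braces defines an element of $\Hom_\g(\g,\Omega^{N-1})$. As $c$ is closed and invariant, the map $\bv\mapsto\bv\hook c$ belongs to $\Hom_\g(\g,B^N_G)$. Its value at $e$ is $\widehat c$. So (i) follows from Lemma \ref{factor} and Proposition \ref{compare}, with $k=N$ and $W=\g$.

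By \eqref{split} and Lemma \ref{factor}, equivariant currents exist if and only if every $\Phi(\bv\hook c)$ has a finite primitive. We claim that this holds if and only if every $\bv\hook c$ has a finite primitive. One direction is clear, since $\Phi$ maps finite forms to finite forms. For the other, let $F\subset\Omega^{N-1}$ be a finite-dimensional stable space that contains a primitive of each $\Phi(\bv\hook c)$. The module
\[
W=\{(\bv,\omega)\in\g\oplus F:\ \de\omega=\Phi(\bv\hook c)\}
\]
projects onto $\g$. The map $(\bv,\omega)\mapsto\bv\hook c$ lies in $\Hom_\g(W,B^N_G)$, and its image under $\Phi$ is the differential of $(\bv,\omega)\mapsto\omega$. By the injectivity in Proposition \ref{compare}, it is the differential of an element of $\Hom_\g(W,\cO^{N-1})$. The values of that element are finite, which proves the claim.

It remains to decide when all classes $[\bv\hook c]\in H^N(\cR^\bullet)$ vanish. Complete reducibility gives $\g=[\fs,\g]\oplus\mathfrak z$. If $\bv\in[\fs,\g]$, the $\fs$-invariant part of $\bv\hook c$ is zero. If $\bv\in\mathfrak z$, then $\bv\hook c$ is $\fs$-invariant. Lemma \ref{hoch} now gives (ii).
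\end{proof}

Formula \eqref{split} also constructs the currents: one needs only primitives of the forms $\bv\hook c$ on $G$.

\begin{Example}
Let $G=\bbr^{N+1}$ act on $u\in\bbr^{N+1}$ by translation, so that $\Gamma$ is the multilinear interpolant of $u$ (take $f=0$). Let $\lambda=\Phi b$, where $\de b=c=\de u^1\wedge\dots\wedge\de u^{N+1}$. As $\g$ is abelian, there are no nonzero coboundaries, so $[\widehat c\,]\ne0$. Thus $\Ad$-equivariance can fail for every $p$ and $m$. However, each $\p_{u^r}\hook c$ has a primitive with linear coefficients. These primitives and the constant $(N-1)$-forms span a finite-dimensional module, which gives equivariant currents.
\end{Example}

We now determine when no condition on the Lagrangian or the group is needed. Recall that a current is \emph{trivial} if it is the sum of a closed current and one that vanishes on the prolonged Euler--Lagrange equations.

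\begin{Theorem}\label{124}
If $p+m\in\{1,2,4\}$, then every Lagrangian has equivariant Noether currents near $f$, for every group of variational symmetries, every frame and every $f$. For every other pair $(p,m)$, there is a Lagrangian with no explicit dependence on $(x,\n)$ for which this fails, even if trivial currents may be added.
\end{Theorem}

\begin{proof}
The cohomology of a semisimple Lie algebra is an exterior algebra on generators whose degrees are odd and at least $3$. For $\mathfrak{su}(k)$, the degrees are $3,5,\dots,2k-1$ (see \cite{GHV}). So $H^N(\fs)=0$ for $N\in\{1,2,4\}$, and the first assertion follows from Theorem \ref{criteria}(ii).

For any other $N$, there is a semisimple $\fs$ with $H^N(\fs)\ne0$. Take $\mathfrak{su}(k)$ if $N=2k-1\ge3$, and $\mathfrak{su}(2)\oplus\mathfrak{su}(k)$ if $N=2k+2\ge6$. Let $c_0$ be a closed left-invariant $N$-form on $G_\fs$ with nonzero class, and write $c_0=\de b_0$ near $e$. Let $G=G_\fs\times\bbr$ fix the independent variables and act by left translation on the dependent variables $(u,y)$, which lie in a chart of $G$ about $f\equiv(e,0)$. Form $\Phi$ for the group $G_\fs$, using the frame $u^{-1}$. Choose a Euclidean norm on $\fs$, call one independent variable $\tau$, and put
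\[
\lambda=\tfrac12\bigl(|U|^2+Y^2\bigr)\vol+y\,\Phi c_0,
\]
where
\[
(U,Y)=\begin{cases}\bigl(u^{-1}D_\tau u,\ D_\tau y\bigr)&\text{if $\tau$ is continuous},\\[2pt]
\bigl(\log(u^{-1}\s_\tau^2u),\ \s_\tau^2y-y\bigr)&\text{if $\tau$ is discrete}.\end{cases}
\]
Then $\lambda$ is $\fs$-invariant and $\p_y\lambda=\de\Phi b_0$, so $G$ consists of variational symmetries. The generator $\p_y$ has a Noether current that is the sum of $-\Phi b_0$ and an invariant current. Suppose that this can be made equivariant by adding a trivial current. By Lemma \ref{local}(i),
\begin{equation}\label{contra}
\Phi b_0=\omega+\de\beta+\zeta,
\end{equation}
where $\omega$ is finite and $\zeta$ vanishes on the prolonged equations.

We restrict \eqref{contra} to initial data. Note that $f$ is a solution. If $\tau$ is continuous, $\Phi c_0$ is linear in the first $\tau$-derivatives, so the Euler--Lagrange expressions of $y\,\Phi c_0$ have order at most one in $\tau$. The equations can then be solved for $D_\tau^2(u,y)$, and the data are $(u,y)$ and $D_\tau(u,y)$. If $\tau$ is discrete, those expressions involve only the $\tau$-shifts by $-1$, $0$ and $1$. By the implicit function theorem, the equations can then be solved near $f$ for either of $\s_\tau^{\pm2}(u,y)$, and the data are $\s^k_\tau(u,y)$ for $-2\le k\le1$. In both cases, the data and their derivatives and shifts in the other $N-1$ variables are free coordinates on the prolonged equations.

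Eliminate all other coordinates, fix the value of $\tau$, and discard the terms that contain $\de\tau$ or $\Delta^\tau$. This maps $\Omega^\bullet$ to the complex for $N-1$ independent variables, with the data as dependent variables. The map commutes with $\de$, and it commutes with $\fs$ because the equations are invariant. It annihilates $\zeta$ and carries $\Phi$ to the corresponding map $\overline\Phi$ in $N-1$ variables.

So the Lagrangian $\overline\Phi b_0$ equals a finite form $\overline\omega$, modulo a divergence. Its class modulo divergences is $\fs$-invariant. By complete reducibility, $\overline\omega$ may therefore be replaced by its $\fs$-invariant part. This contradicts Theorem \ref{normal} for $G_\fs$ in $N-1$ variables, because $\overline\Phi b_0$ has the class $[c_0]\ne0$.
\end{proof}

\section{Conservation laws on the whole domain of the frame}\label{global}

We return to the algebra $\cA$ of Section \ref{setting}. No assumption is made about the topology of $\cU$, so Lemma \ref{local}(i) is not available. The first two parts of the next theorem use the fact that brackets supply explicit primitives, as they do for momentum maps \cite{Sou} and multi-moment maps \cite{MS}.

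\begin{Theorem}\label{glob}
Let $G$ be a group of variational symmetries of $\lambda$. The following hold on the whole domain.
\begin{enumerate}
\item[\rm(i)] If $\g=[\g,\g]$, there are equivariant Noether currents with $\pi=\Ad\otimes\Ad$.
\item[\rm(ii)] If $\g$ is semisimple, there are $\Ad$-equivariant Noether currents.
\item[\rm(iii)] If $G$ is simply connected, and either $N\le2$ or $G$ is solvable, there are equivariant Noether currents.
\end{enumerate}
Whenever $p+m\ge3$, there is an example with $G$ simply connected that has no equivariant Noether currents on the whole domain.
\end{Theorem}

\begin{proof}
As $\cC_\bw$ is exact, Lemma \ref{parts} gives $\cC_\bw'=\de(h\cC'_\bw)$. So, by \eqref{cartan},
\[
\cC_{[\bv,\bw]}=\bv\cC_\bw=\de A(\bv,\bw),\qquad A(\bv,\bw):=(h\cC_\bw')\at{\bv}+\xi_\bv\hook\cC_\bw .
\]
By \eqref{subst}, $A$ belongs to $\Hom_\g(\g\otimes\g,\Omega^{N-1})$. If the bracket $\g\otimes\g\to\g$ is onto, choose a basis of $\g\otimes\g$ that begins with preimages of the $\bv_r$. Lemma \ref{factor} then gives (i).

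If $\g$ is semisimple, let $\bv^r$ be the basis dual to $\bv_r$ under the Killing form. The tensor $\bv^r\otimes\bv_r$ is invariant, and $[\bv^r,[\bv_r,\bw]]=\bw$. So the currents $A_\bw=A(\bv^r,[\bv_r,\bw])$ prove (ii).

For (iii), embed $\g^*$, by its matrix coefficients, in the direct sum $M$ of $R$ copies of $\cR$. This module is a union of finite-dimensional submodules. Write $\mathsf H^j(\cdot)=H^j(\g,\,\cdot\otimes M)$, and let $Z^k$, $B^k$ and $H^k$ be the closed forms, exact forms and cohomology of $\Omega^\bullet$. Two facts are needed.

First, $\mathsf H^j(H^k)=0$ for $1\le j\le N$ and $k<N$. Indeed, $H^k$ is a trivial module by Lemma \ref{koszul}, and $H^j(\g,\cR)=H^j(\fs)=0$ by Lemma \ref{hoch} and the hypothesis.

Second, $\mathsf H^j(\Omega^k)=0$ for $1\le j<N$. The proof of Lemma \ref{local}(ii) applies, because each finite intersection of shifts of $\cU$ is a product $G\times\mathcal K$. If $N\le2$, only closed one-forms along the simply connected group $G$ have to be integrated. If $G$ is solvable, it is diffeomorphic to $\bbr^R$.

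It follows that $\mathsf H^j(Z^{N-j})=0$ for $j=N,N-1,\dots,1$. For $j=N$, this holds because $Z^0=H^0$. For $j<N$, it follows by induction from the exact sequences
\begin{gather*}
\mathsf H^j(\Omega^{N-j-1})\to\mathsf H^j(B^{N-j})\to\mathsf H^{j+1}(Z^{N-j-1}),\\
\mathsf H^j(B^{N-j})\to\mathsf H^j(Z^{N-j})\to\mathsf H^j(H^{N-j}).
\end{gather*}
As $\mathsf H^1(Z^{N-1})=0$, the invariant element $\cC\in B^N\otimes\g^*$ equals $\de A$ for some invariant $A\in\Omega^{N-1}\otimes M$. This $A$ lies in $\Omega^{N-1}\otimes W^*$ for a finite-dimensional submodule $W^*\supset\g^*$ of $M$. Its values on preimages of the $\bv_r$ under $W\to\g$ are finite Noether currents, which proves (iii).

Finally, let $N\ge3$. Let $G_\fs$ be the universal cover of $\mathrm{SL}(2,\bbr)$, which is diffeomorphic to $\bbr^3$. Take dependent variables $u\in G_\fs$ and $y\in\bbr$, together with $N-3$ points of the punctured plane, whose polar angles are $\vartheta$. The group $G_1=G_\fs\times\mathrm{SO}(2)^{N-3}$ acts by left translation and rotation, with the frame $(u,\vartheta)^{-1}$. Let $\cU$ be the set on which $(u,\vartheta)^{-1}\s_K(u,\vartheta)$ lies in a fixed small neighbourhood of the identity for all $K\in\{0,1\}^m$. With $\Gamma_0=(u,\vartheta)$, the map $\Phi$ for $G_1$ is defined on the whole of $\cU$, for every global form on $G_1$.

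Let $c_0$ be a left-invariant volume form on $G_1$. It is globally exact, so the simply connected group $G=G_\fs\times\bbr$, acting on $(u,y)$, consists of variational symmetries of $\lambda=y\,\Phi c_0$. Here $\cC_{\p_y}=-\Phi c_0$. Suppose that $\Phi c_0$ has a finite primitive. Take its $\fs$-invariant part and average over the rotations. The result is a $G_1$-invariant primitive. By Proposition \ref{compare} for $G_1$, applied near a constant $f$ with $(u,\vartheta)=e$, the class of $c_0$ in the Lie algebra cohomology of $G_1$ is zero. This is false, because $G_1$ is unimodular.
\end{proof}

\section{Concluding remarks}

For invariant Lagrangians, neither the number of continuous variables nor the choice of frame limits the invariant calculus of variations. For divergence symmetries, one class in $H^{N+1}(\g)$ controls the local theory. It supplies the extra term in \eqref{ELdiv} and decides both kinds of equivariance. A Lagrangian with $\Ad$-equivariant currents need not be equivalent to an invariant one: Theorems \ref{normal} and \ref{criteria} give examples for $N=2$ and any nonzero semisimple $\g$, since then $H^3(\g)\ne0$ and $H^2(\g,\g^*)=0$.

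The results of Sections \ref{divergence} and \ref{laws} concern germs. They hold on a common neighbourhood over any finite part of the lattice, but we have not shown that the neighbourhoods can be chosen uniformly in $\n$. We have also allowed invariants to depend explicitly on $\n$, as in \cite{WH}. On the whole domain, Theorem \ref{glob} is sharp in $N$, but it does not give a criterion for each individual Lagrangian. Such a criterion would have to involve the topology of the domain, as the last example shows for $N=4$.

\end{document}
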